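\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[top=3.5cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title{A length--area proof of the non-vanishing Jacobian condition in limited view}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reconstruction formulas in hybrid imaging require two solutions of the conductivity equation with a non-vanishing Jacobian. Salo and Schl\"uter gave sufficient conditions for this in two dimensions, for possibly discontinuous Dirichlet data supported on an arc. We give a short proof of their theorem. Green's formula yields an area inequality for the map formed by a solution and its stream function, and the Cauchy--Schwarz inequality along rays shows that this inequality excludes critical points. The area inequality passes to limits, so discontinuous data are handled by approximation. The argument requires no local description of critical points, no study of level sets, no maximum principle and no quasiconformal factorization.
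\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} conductivity equation, non-vanishing Jacobian, limited view, hybrid inverse problems, stream function, length--area method}

\section{Introduction}

Let $u_1$ and $u_2$ solve the conductivity equation
\begin{equation}\label{eq:cond}
-\mathrm{div}(\sigma\nabla u)=0 \quad\text{in }\Omega\subset\R^2 .
\end{equation}
In Acousto-Electric Tomography one recovers $\sigma$ from the power densities $\sigma\nabla u_i\cdot\nabla u_j$, using formulas that are valid provided
\begin{equation}\label{eq:nonvan}
\det[\nabla u_1(x)\ \nabla u_2(x)]\neq0\quad\text{for all }x\in\Omega .
\end{equation}
Since $\sigma$ is unknown, \eqref{eq:nonvan} has to be guaranteed by the boundary values alone.

For harmonic functions this is the subject of the Rad\'o--Kneser--Choquet theorem. Variable coefficients are treated in \cite{AM94,BMN01,AN15,AN18}, and \cite{AC18} gives an overview. The central fact, which goes back to Kneser \cite{Kne26}, is that a nonconstant solution has no critical points if its boundary value is unimodal, that is, rises and falls only once. For H\"older continuous $\sigma$ we know of two earlier proofs. One takes a Hartman--Wintner type description of the level set through a critical point, and follows the adjacent regions to the boundary using the maximum principle and plane topology \cite[Chapter 6]{AC18}. The other applies the quasiconformal factorization theorem to the map $F=(u,v)$, where $v$ is the stream function of $u$. It then studies level lines to see that $F$ is injective, and applies regularity theory to the Beltrami equation for $F^{-1}$; see \cite{AM94} and \cite[Section 2]{AN18}.

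In limited view the boundary values vanish outside an arc $\Gamma\subset\p\Omega$ and may have a jump. Salo and Schl\"uter \cite[Theorem 2.2]{SS22} proved \eqref{eq:nonvan} in this setting under conditions that are recalled in Theorem \ref{thm:main} below. They follow the first route, for which they establish a maximum principle in weighted Sobolev spaces. A version for Neumann data, deduced from \cite{AM94}, is given in \cite{Sch24}.

In this note we prove their theorem by two integral estimates. The first says that $F$ covers area at most once, and it is one application of Green's formula. The second compares the logarithmic capacity of an annulus in $\Omega$ with that of an annulus in the target. Interior Schauder regularity is the only substantial result on solutions that these estimates use. Weighted spaces serve only to define the solution for discontinuous data and to see that it depends continuously on the data. This standard fact is proved in Section \ref{sec:weighted} from the trace theorem and Hardy's inequality.

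The closest earlier argument is that of Alessandrini and Nesi \cite{AN15,AN18}, and our area inequality is an integrated substitute for the injectivity of $F$ used there. Replacing injectivity by an area bound is the idea of Spencer's mean valent functions \cite{Spe40,Hay94}. The second estimate is a form of Gr\"otzsch's length--area method \cite{LV73}, and controlling the zero set of $F$ through $\log|F|$ is familiar from Reshetnyak's work \cite{Res89}. The reduction to one solution and the count of sign changes in the proof of Theorem \ref{thm:main} follow \cite{SS22}. To our knowledge, what is new is the direct passage from unimodal data to a non-vanishing gradient through Lemma \ref{lem:area} and Proposition \ref{prop:crit}.

\section{Main results}

Throughout, $\Omega\subset\R^2$ is a bounded simply connected domain with $C^1$ boundary curve $\eta:[0,2\pi]\to\p\Omega$, and we identify functions on $\p\Omega$ with functions of the parameter $t$. The conductivity $\sigma\in C^{0,\alpha}(\overline\Omega;\R^{2\times2})$ is symmetric and satisfies
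\[
\lambda|\xi|^2\le\sigma(x)\xi\cdot\xi\le\Lambda|\xi|^2,\qquad x\in\Omega,\ \xi\in\R^2,
\]
with $\lambda,\Lambda>0$. We may assume $0<\alpha<1$. A \emph{solution} is a weak solution $u\in H^1_\loc(\Omega)$ of \eqref{eq:cond}. By interior Schauder theory, solutions belong to $C^{1,\alpha}_\loc(\Omega)$, and a sequence of solutions that converges in $L^2_\loc(\Omega)$ converges in $C^{1,\alpha}_\loc(\Omega)$ \cite[Theorems 8.17 and 8.32, Corollary 8.36]{GT01}.

Let $\J$ be the counterclockwise rotation by $\pi/2$. Since $\Omega$ is simply connected, a solution $u$ has a \emph{stream function} $v\in C^{1,\alpha}_\loc(\Omega)$, unique up to a constant, with
\begin{equation}\label{eq:stream}
\nabla v=\J\sigma\nabla u,\qquad\text{and hence}\qquad \det[\nabla u\ \nabla v]=\sigma\nabla u\cdot\nabla u .
\end{equation}
If $u\in H^1(\Omega)$, then $v\in H^1(\Omega)$. We write $F=(u,v):\Omega\to\R^2$.

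A Lipschitz function on $\p\Omega$ is \emph{unimodal} if $\p\Omega$ can be divided into two arcs on each of which it is monotone. We call a solution \emph{admissible} if it is a limit in $L^2_\loc(\Omega)$ of solutions in $H^1(\Omega)$ with unimodal boundary values. The first result is the area inequality.

\begin{lemma}\label{lem:area}
If $u$ is admissible and $\phi:\R^2\to[0,\infty)$ is lower semicontinuous, then
\begin{equation}\label{eq:area}
\int_\Omega\phi(F)\,\sigma\nabla u\cdot\nabla u\,dx\le\int_{\R^2}\phi(y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may assume $\phi\in C_c^\infty(\R^2)$. Suppose first that $u\in H^1(\Omega)$ has a unimodal boundary value $g$. Green's formula gives
\[
\Big|\int_\Omega\det[\nabla u\ \nabla q]\,dx\Big|=\Big|\int_0^{2\pi}q\,g'\,dt\Big|
\]
for $q\in C^\infty(\overline\Omega)$, and by density for $q\in H^1(\Omega)$. Put
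\[
a(y_1)=\int_\R\phi(y_1,\tau)\,d\tau,\qquad
\Phi(y_1,y_2)=\int_{-\infty}^{y_2}\phi(y_1,\tau)\,d\tau-\frac12a(y_1).
\]
Then $\Phi$ is smooth and Lipschitz, $\p_2\Phi=\phi$, and $|\Phi(y)|\le a(y_1)/2$. Taking $q=\Phi(F)$ and using \eqref{eq:stream}, we obtain
\[
\int_\Omega\phi(F)\,\sigma\nabla u\cdot\nabla u\,dx\le\frac12\int_0^{2\pi}a(g)\,|g'|\,dt\le\int_\R a(y_1)\,dy_1=\int_{\R^2}\phi(y)\,dy .
\]
The second inequality is the substitution $y_1=g(t)$ on each of the two arcs of monotonicity.

If $u$ is a limit of such solutions, then they converge to $u$ in $C^1_\loc(\Omega)$. Their stream functions, normalized to agree with $v$ at one point, converge to $v$. Fatou's lemma gives \eqref{eq:area}.
\end{proof}

The next result shows that \eqref{eq:area} leaves no room for a critical point.

\begin{proposition}\label{prop:crit}
If $u$ is admissible and nonconstant, then $\nabla u(x)\ne0$ for all $x\in\Omega$.
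\end{proposition}

\begin{proof}
Suppose that $\nabla u(x_0)=0$. The change of variables $x=x_0+\sigma(x_0)^{1/2}x'$ preserves the hypotheses and allows us to assume that $x_0=0$ and $\sigma(0)=I$. After subtracting constants, $F(0)=0$. As $F\in C^{1,\alpha}_\loc$ and $DF(0)=0$, there is $M>0$ such that
\begin{equation}\label{eq:flat}
|F(x)|\le M|x|^{1+\alpha}\quad\text{near }0 .
\end{equation}
Where $F\neq0$ we have $\nabla|F|=(c_1I+c_2\J\sigma)\nabla u$ with $(c_1,c_2)=F/|F|$. Since $c_1I+c_2\J$ is a rotation, it follows that
\begin{equation}\label{eq:K}
\big|\nabla|F|\big|^2\le K\,\sigma\nabla u\cdot\nabla u,\qquad K:=(1+\norm{\sigma-I})^2\,\norm{\sigma^{-1}} .
\end{equation}
The function $K$ is continuous and bounded, and $K(0)=1$.

For $L>0$ define the locally Lipschitz function
\[
w_L=\begin{cases}
1&\text{where }|F|\le e^{-L},\\
-L^{-1}\log|F|&\text{where }e^{-L}<|F|<1,\\
0&\text{where }|F|\ge1 .
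\end{cases}
\]
Apply Lemma \ref{lem:area} with $\phi(y)=|y|^{-2}$ for $e^{-L}<|y|<1$ and $\phi=0$ elsewhere. The integral of $\phi$ is $2\pi L$, so \eqref{eq:K} gives
\begin{equation}\label{eq:energy}
\int_\Omega K^{-1}|\nabla w_L|^2\,dx\le\frac{2\pi}{L}.
\end{equation}
As $L\to\infty$, the functions $w_L$ converge boundedly to the indicator function of $Z=\{F=0\}$, and $\nabla w_L\to0$ in $L^2(\Omega)$. This indicator function therefore has zero distributional gradient and is a.e.\ constant. Since $\Omega\setminus Z$ is open and nonempty, $Z$ has measure zero.

Put $\kappa=1+\alpha/2$. We can now fix a small disc $B_R$ centred at $0$, with $\overline{B_R}\subset\Omega$, on which \eqref{eq:flat} and $K\le\kappa$ hold, and such that $F(Re^{i\theta})\ne0$ for a.e.\ $\theta$. For small $r>0$ define $L$ by $e^{-L}=Mr^{1+\alpha}$. Then $w_L=1$ on $|x|=r$ by \eqref{eq:flat}, and the Cauchy--Schwarz inequality on a ray gives, for a.e.\ $\theta$,
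\[
\big(1-w_L(Re^{i\theta})\big)^2\le\log\frac Rr\,\int_r^R|\nabla w_L(\rho e^{i\theta})|^2\,\rho\,d\rho .
\]
Integrating in $\theta$ and using \eqref{eq:energy}, we get
\[
\int_0^{2\pi}\big(1-w_L(Re^{i\theta})\big)^2\,d\theta\le2\pi\kappa\,\frac{\log(R/r)}{(1+\alpha)\log(1/r)-\log M}.
\]
As $r\to0$ the left side tends to $2\pi$ by dominated convergence, while the right side tends to $2\pi\kappa/(1+\alpha)<2\pi$. This is a contradiction.
\end{proof}

We turn to limited view. If $\gamma:[0,\ell]\to\R^2$ is a $C^1$ curve that is regular, meaning that $\dot\gamma$ has no zeros, we choose a continuous branch of $\arg\dot\gamma$ and set
\[
\Ind(\dot\gamma)=\frac{\arg\dot\gamma(\ell)-\arg\dot\gamma(0)}{2\pi}.
\]
As in \cite{SS22}, the Dirichlet problem is solved in the weighted space $H^1(\Omega,d^{1-2s})$, with $s<1/2$ close to $1/2$; see Section \ref{sec:weighted}. For Lipschitz data this gives the usual $H^1$ solution.

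\begin{theorem}[Salo and Schl\"uter]\label{thm:main}
Let $\Gamma=\eta([0,\ell])$, let $f_1,f_2\in C^1(\Gamma)$ be linearly independent, and let $u_1,u_2$ be the solutions of
\[
\begin{cases}
-\mathrm{div}(\sigma\nabla u_i)=0&\text{in }\Omega,\\
u_i=f_i&\text{on }\Gamma,\\
u_i=0&\text{on }\p\Omega\setminus\Gamma .
\end{cases}
\]
Suppose that $\gamma=(f_1\circ\eta,f_2\circ\eta)$ is a regular curve on $[0,\ell]$ with $\arg\dot\gamma$ monotone, and that either
\begin{enumerate}
\item[(a)] both boundary values $u_i|_{\p\Omega}$ are continuous and $|\Ind(\dot\gamma)|\le1$, or
\item[(b)] both boundary values $u_i|_{\p\Omega}$ are continuous at $\eta(0)$ and $|\Ind(\dot\gamma)|\le1/2$.
\end{enumerate}
Then $\det[\nabla u_1(x)\ \nabla u_2(x)]\ne0$ for every $x\in\Omega$.
\end{theorem}

\begin{proof}
We must show that $u=\xi_1u_1+\xi_2u_2$ has no critical point for any $\xi\in\R^2\setminus\{0\}$. By Proposition \ref{prop:crit} it is enough to check that $u$ is nonconstant and admissible. Its boundary value $g$ equals $\xi\cdot\gamma$ on $[0,\ell]$ and $0$ on $(\ell,2\pi)$. If $\ell<2\pi$, then $g$ is nonconstant by linear independence. If $\ell=2\pi$, then (a) holds, and $g$ is nonconstant because a closed regular curve cannot lie in a line.

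In case (a) let $g_n=g$. In case (b), where we may assume $\ell<2\pi$, remove the jump by setting
\[
g_n(t)=\big(1-n(t-\ell)\big)\,g(\ell)\quad\text{for }\ell<t<\ell+1/n,\qquad g_n=g\quad\text{elsewhere},
\]
for large $n$. In both cases $g_n$ is Lipschitz on $\p\Omega$. On $[0,\ell]$ the derivative $g'=\xi\cdot\dot\gamma$ has the sign of $\cos(\arg\dot\gamma-\arg\xi)$. The angle moves monotonically through an interval of length at most $2\pi$ in case (a), and at most $\pi$ in case (b). So $[0,\ell]$ splits into at most three, respectively two, intervals on which $g$ is monotone. On $[\ell,2\pi]$ the function $g_n$ is constant in case (a) and monotone in case (b). Thus in both cases $\p\Omega$ splits into three arcs on which $g_n$ is monotone. Any two of them are adjacent, and on two of them $g_n$ is monotone in the same direction. Joining these two shows that $g_n$ is unimodal.

The function $g_n-g$ has $L^1$ norm $O(1/n)$ and total variation $O(1)$, so its $k$-th Fourier coefficient is $O(\min\{1/n,1/|k|\})$. Hence $g_n\to g$ in $H^s(\p\Omega)$ for $s<1/2$. By Lemma \ref{lem:stab} below, the $H^1$ solutions with boundary values $g_n$ converge to $u$ in $L^2_\loc(\Omega)$. Thus $u$ is admissible.
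\end{proof}

\begin{remark}
The proof also covers the truncated data of \cite[Remark 2.3]{SS22}. Suppose that (a) holds with $\ell<2\pi$, and replace $f_1,f_2$ by their restrictions to $\eta([0,\ell'])$, $0<\ell'<\ell$, extended by zero. If these are still linearly independent, then \eqref{eq:nonvan} holds for the corresponding solutions.
\end{remark}

\begin{proof}
Remove the jump at $\ell'$ as above. If $\ell'$ lies in the last interval of monotonicity of $\xi\cdot\gamma$, the inserted piece runs in the same direction as $\xi\cdot\gamma$ does there, because $\gamma(\ell)=0$. Otherwise at most two intervals precede it. Either way three arcs suffice.
\end{proof}

\section{Dirichlet problem in weighted spaces}\label{sec:weighted}

It remains to recall what the solution for discontinuous data is, and that it depends continuously on the data. This is known \cite[Theorem 14.4]{Kuf80}; we include the usual short argument for completeness.

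Let $d(x)=\mathrm{dist}(x,\p\Omega)$, $0<\beta<1$ and $s=(1-\beta)/2$. In this section $\norm{\cdot}$ is the norm of $L^2(\Omega,d^\beta dx)$, and $H^1(\Omega,d^\beta)$ is the space of functions with $\norm{z}+\norm{\nabla z}<\infty$. It contains $H^1(\Omega)$ and embeds continuously in $H^1_\loc(\Omega)$. We use two facts about bounded Lipschitz domains.
\begin{itemize}
\item The trace $T:H^1(\Omega,d^\beta)\to H^s(\p\Omega)$ is bounded and has a bounded right inverse $E$, and its kernel is the closure of $C_c^\infty(\Omega)$ \cite[Section 2, in particular Theorem 2.13]{Kim08}.
\item There is $C_0>0$ such that Hardy's inequality $\norm{w/d}_{L^2(\Omega)}\le C_0\norm{\nabla w}_{L^2(\Omega)}$ holds for all $w\in H_0^1(\Omega)$ \cite[Section 9.1]{Kuf80}.
\end{itemize}

\begin{lemma}\label{lem:stab}
Let $\beta\le\lambda/(4C_0\Lambda)$. For each $g\in H^s(\p\Omega)$ there is exactly one solution $z\in H^1(\Omega,d^\beta)$ with $Tz=g$, and $\norm{z}+\norm{\nabla z}\le C\norm{g}_{H^s(\p\Omega)}$ with $C$ independent of $g$.
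\end{lemma}

\begin{proof}
Let $z$ be such a solution and let $w\in C_c^\infty(\Omega)$. Hardy's inequality for $d^{\beta/2}w$, together with $|\nabla d|\le1$ and $C_0\beta\le1$, gives $\norm{w/d}\le2C_0\norm{\nabla w}$. Testing \eqref{eq:cond} with $d^\beta w$ then gives
\[
\Big|\int_\Omega d^\beta\,\sigma\nabla z\cdot\nabla w\,dx\Big|\le\beta\Lambda\norm{\nabla z}\,\norm{w/d}\le\frac\lambda2\norm{\nabla z}\,\norm{\nabla w}.
\]
By density both estimates hold for $w=z-Eg\in\ker T$. For this $w$, ellipticity yields
\[
\lambda\norm{\nabla w}^2\le\frac\lambda2\big(\norm{\nabla w}+\norm{\nabla Eg}\big)\norm{\nabla w}+\Lambda\norm{\nabla Eg}\,\norm{\nabla w}.
\]
Hence $\norm{w}+\norm{\nabla w}\le C\norm{\nabla Eg}$, which proves the estimate and uniqueness. For existence, approximate $g$ in $H^s(\p\Omega)$ by Lipschitz functions. The corresponding $H^1$ solutions form a Cauchy sequence by the estimate.
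\end{proof}

The spaces $H^1(\Omega,d^\beta)$ increase with $\beta$. So $z$ is also the solution in any larger space of this scale in which uniqueness holds, and the particular choice of $s$ in \cite{SS22} does not matter.

\section{Conclusions}

We have proved both cases of the theorem of Salo and Schl\"uter under its original hypotheses. The shape of the boundary data enters only through the area inequality \eqref{eq:area}, which involves no boundary values and is therefore inherited by limits. H\"older continuity of $\sigma$ then produces the contradiction: at a critical point $F$ would vanish to order at least $1+\alpha$, while its distortion nearby is so close to one that \eqref{eq:area} rules out every order greater than one.

\end{document}
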